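# The steady state of hopping rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rods of length $\ell$ that enter a row of $N$ sites at one end, hop to the right, and leave at the other end. This is the $\ell$-TASEP with open boundaries, proposed in 1968 by MacDonald, Gibbs and Pipkin as a model of protein synthesis. For $\ell\ge2$ its stationary distribution is unknown, and its phase diagram has rested on mean-field arguments and simulations.

We prove this phase diagram for every $\ell$ and all boundary rates, including the coexistence line. In the maximal current phase we also find the exact $1/N$ correction to the current, and show that the density fluctuations converge to a Brownian motion plus an independent Brownian excursion. The main tool is an auxiliary chain whose boundaries float near those of the $\ell$-TASEP and whose stationary distribution counts coloured two-row configurations.

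## 1. Hopping rods

The totally asymmetric exclusion process (TASEP) was introduced to describe ribosomes moving along a messenger RNA [21, 22]. A ribosome advances one codon at a time but covers about twelve codons, so the particles of the original model are rods. The exact solutions found since then for open boundaries concern rods of length one.

### 1.1. Definition of the $\ell$-TASEP

Fix an integer $\ell\ge1$ and two rates $\alpha,\beta>0$. A configuration is a set of sites of $\{1,\dots,N\}$ at mutual distance at least $\ell$, the positions of the rods. The transitions are as follows.

- *a.* A rod at $x<N$ hops to $x+1$ at rate $1$, unless there is a rod at $x+\ell$.
- *b.* A new rod enters at site $1$ at rate $\alpha$, unless there is a rod in $\{1,\dots,\ell\}$.
- *c.* A rod at $N$ leaves at rate $\beta$.

The chain is irreducible. In its stationary state, let $J_N$ be the mean number of exits per unit time, and let $R(x)$ be the number of rods at positions at most $x$.

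### 1.2. A predicted phase diagram

Set
$$\rho=\frac1{1+\sqrt\ell},\qquad J(c)=\frac{c(1-c)}{1+(\ell-1)c},\qquad r(c)=\frac{c}{1+(\ell-1)c},\qquad a=\min(\alpha,\beta,\rho).$$
The maximum of $J$ is $J(\rho)=\rho^2$. It is predicted that, as $N\to\infty$,
$$J_N\longrightarrow J(a),\tag{1.1}$$
$$\frac{R(sN)}{N}\longrightarrow
\begin{cases}
s\,r(\alpha)&\text{if }\alpha<\min(\beta,\rho)\quad\text{(low density)},\\
s\,(1-\beta)/\ell&\text{if }\beta<\min(\alpha,\rho)\quad\text{(high density)},\\
s\,r(\rho)&\text{if }\alpha,\beta\ge\rho\quad\text{(maximal current)}.
\end{cases}\tag{1.2}$$
This picture goes back to the mean-field equations of MacDonald and Gibbs [21]. Lakatos and Chou [17] obtained it from a refined mean-field theory, and Shaw, Zia and Lee [26] from an extremal principle.

For $\ell=1$ these formulas are classical [11, 20, 25], and much more is known. The fluctuations in the maximal current phase involve a Brownian excursion [6, 10]. On the *coexistence line* $\alpha=\beta<\rho$ there is a uniformly located shock [27]. Even the transition probabilities have now been computed [19].

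For $\ell\ge2$, rods on a ring or on $\mathbb Z$ reduce to a standard particle system (see [24]), but this reduction does not keep open boundaries in place. Blythe and Evans [5, §11.2] list the open model as unsolved, and the survey [29, §3.3] notes that its stationary distribution, current and density all lack an exact derivation. We know of no earlier proof of (1.1) or (1.2) for any $\ell\ge2$.

### 1.3. Results

**Theorem 1.1.** *Formula (1.1) holds for all $\ell,\alpha,\beta$, and (1.2) holds in probability. On the coexistence line, in the sense of finite-dimensional distributions,*
$$\frac{R(sN)}N\longrightarrow r(\alpha)\min(s,\Theta)+\frac{1-\alpha}{\ell}\,(s-\Theta)^+,$$
*where $\Theta$ is uniform on $[0,1]$.*

**Theorem 1.2.** *Let $\alpha,\beta>\rho$. Then*
$$J_N=\frac1{(1+\sqrt\ell)^2}\Big(1+\frac{3\sqrt\ell}{2N}+o\Big(\frac1N\Big)\Big),\tag{1.3}$$
*and, in the sense of finite-dimensional distributions on $[0,1]$,*
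$$\frac{R(sN)-r(\rho)sN}{\sqrt N}\longrightarrow\frac{r(\rho)}{\sqrt2}\,(B_s+e_s),\tag{1.4}$$
*where $B$ is a standard Brownian motion and $e$ an independent standard Brownian excursion.*

We do not compute the stationary distribution for finite $N$. Instead we construct in Section 2 a *floating chain* with two properties. Its stationary distribution is explicit, and its boundaries stay within distance $o(N)$ of prescribed positions. Section 3 describes the $\ell$-TASEP as last passage percolation in a slanted strip, as is done for $\ell=1$ in [3, 23]. Theorem 1.1 is proved in Section 4. In Section 5 we prove Theorem 1.2 for $\alpha=\beta=1$ by squeezing the $\ell$-TASEP between floating chains, and then for arbitrary rates by a queueing identity. The proofs of several lemmas are postponed to Sections 6 and 7.

## 2. The floating chain

### 2.1. Two-row configurations

For a word $u\in\{\bullet,\circ\}^n$, let $S_i(u)$ be the number of $\bullet$ among its first $i$ letters, and let $m(u)$ be its number of $\circ$. A *second row* for $u$ is a word $u'$ of length $n$ with $S_i(u')\le S_i(u)$ for all $i$, and equality for $i=n$. Let $\mu(u)$ be the number of second rows.

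Up to exchanging the letters of $u'$, the pairs $(u,u')$ are the complete configurations of Duchi and Schaeffer [12]. The numbers $\mu$ satisfy the relations of Derrida, Evans, Hakim and Pasquier [11]:
$$\mu(\circ u)=\mu(u\bullet)=\mu(u),\qquad \mu(u\bullet\circ\, w)=\mu(u\bullet w)+\mu(u\circ w).\tag{2.1}$$
Indeed, the letter under an initial $\circ$ or a final $\bullet$ is forced. For the last relation, look at the letter under the displayed $\circ$. If it is $\circ$, delete it together with the displayed $\circ$. If it is $\bullet$, delete it together with the displayed $\bullet$. Both operations are bijective.

Put $Z_n=\sum_u\ell^{m(u)}\mu(u)$, $\nu_n(u)=\ell^{m(u)}\mu(u)/Z_n$ and $\chi=\rho(1-\rho)=\sqrt\ell\,\rho^2$. The following lemma is proved in Section 7.

**Lemma 2.1.** *We have $Z_{n-1}/Z_n=\rho^2(1+\frac3{2n}+o(\frac1n))$. The measure $\nu_n$ is at most $Cn^{3/2}$ times the Bernoulli measure with density $\rho$ of $\bullet$. Under $\nu_n$, the process $(S_{\lfloor ns\rfloor}-\rho ns)/\sqrt n$ converges in law to $\sqrt{\chi/2}\,(B_s+e_s)$ for the uniform topology.*

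### 2.2. Definition of the floating chain

Let $\Phi_m(z)$ be the coefficient of $q^z$ in $(1+q+\dots+q^{\ell-1})^m$. Since $(1-q)(1+\dots+q^{\ell-1})=1-q^\ell$,
$$\Phi_{m+1}(y-1)+\Phi_m(y)=\Phi_m(y-\ell)+\Phi_{m+1}(y).\tag{2.2}$$
A state of the floating chain is a pair $(u,z)$, with $u$ of length $n$ and $\Phi_{m(u)}(z)>0$. Each of the following moves occurs at rate $1$.

- *a.* A factor $\bullet\circ$ of $u$ becomes $\circ\bullet$.
- *b.* An initial $\circ$ is deleted, and $z$ increases by $1$.
- *c.* A final $\bullet$ is deleted.

A deletion produces a pair $(w,y)$ with $w$ of length $n-1$, and is immediately followed by an insertion. With $m=m(w)$, the new state is $(\bullet w,y-\ell)$ or $(w\circ,y)$, with probabilities proportional to $\Phi_m(y-\ell)$ and $\Phi_{m+1}(y)$.

One should read $\bullet$ as a rod, $\circ$ as an uncovered site, and $z$ as the position of the left end. For $\ell=1$ this is the ordinary TASEP with $\alpha=\beta=1$.

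### 2.3. The stationary distribution

**Theorem 2.2.** *The distribution $\Phi_{m(u)}(z)\,\mu(u)/Z_n$ is stationary for the floating chain. Under it, letters $\bullet$ are deleted, and inserted, at mean rate $Z_{n-1}/Z_n$.*

In other words, give each $\circ$ of the top row a colour in $\{0,\dots,\ell-1\}$ and choose a coloured two-row configuration uniformly. Then $u$ is the top row and $z$ is the sum of the colours.

*Proof.* We omit the factor $1/Z_n$. The pair $(w,y)$ is produced from $(\circ w,y-1)$ and from $(w\bullet,y)$. By (2.1), the flow through it is $\mu(w)$ times the left side of (2.2). The insertion therefore sends a flow $\mu(w)\Phi_m(y-\ell)$ to $(\bullet w,y-\ell)$ and a flow $\mu(w)\Phi_{m+1}(y)$ to $(w\circ,y)$.

Now fix $(u,z)$ and divide all flows by $\Phi_{m(u)}(z)$. Let $u^i$ be $u$ without its $i$th letter. Put $b_i=\mu(u^i)$ if that letter is $\circ$, and $b_i=-\mu(u^i)$ otherwise. By (2.1), exchanges of the letters $i$ and $i+1$ contribute $b_i-b_{i+1}$ to the inflow minus the outflow. By the previous paragraph, the left end contributes $-b_1$ and the right end contributes $b_n$. The total is zero.

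Finally, $u$ ends with $\bullet$ with probability $Z_{n-1}/Z_n$, by (2.1). ∎

## 3. Passage times

From now on $N$ is large, and $C$ denotes positive constants independent of $N$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-p})$ for every $p$. By the union bound, we assert such statements simultaneously for all cells within distance $N^{20}$ of the origin. The exceptional events contribute $o(1)$ to all expectations below, because the variables involved have second moments polynomial in $N$. In particular,
$$X\ge-\varepsilon\ \text{ w.o.p. and }\ \mathbb EX\le\varepsilon\quad\Longrightarrow\quad\mathbb E|X|\le3\varepsilon+o(1).\tag{3.1}$$

### 3.1. Rods as paths in a strip

A *cell* is a point $P=(k,j)\in\mathbb Z^2$, drawn in row $k$ (upward) and column $j$ (rightward). Its *position* is $x(P)=j-\ell k$ and its *level* is $d(P)=k+j$. We write $[k,x]$ for the cell of row $k$ at position $x$, and $v=[1,0]$.

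The strip $\mathbb S$ is $\{0\le x\le N\}$, and its *walls* are the lines $x=0$ and $x=N$. Let $\xi(P)$, $P\in\mathbb Z^2$, be independent exponential variables of rate $1$. The weight $\omega(P)$ is $\xi(P)/\alpha$ on the left wall, $\xi(P)/\beta$ on the right wall, and $\xi(P)$ elsewhere. We allow $\alpha$ or $\beta$ to be infinite. W.o.p. all weights are at most $N^{0.01}$.

The cell $[k,x]$ stands for the move of rod $k$ from $x$ to $x+1$, where $x=0$ is the entry and $x=N$ the exit. This move must wait for $[k,x-1]$ and $[k-1,x+\ell]$. By lack of memory, the times of the moves can be generated by
$$T(k,j)=\omega(k,j)+\max\big(T(k,j-1),\,T(k-1,j)\big),\tag{3.2}$$
where cells outside the domain are ignored.

A *path* takes unit steps up or right. Its weight is the sum of the weights of its cells except the first. Let $G(P,P')$ be the largest weight of a path from $P$ to $P'$ in $\mathbb S$. The maximizing path, or *geodesic*, is almost surely unique. A geodesic of a solution of (3.2) is a path obtained by following maximizing predecessors.

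Two paths that exchange their left-right order must meet. Any two cells $P\le P'$ of $\mathbb S$ are joined by a path in $\mathbb S$: step right whenever this is needed and possible. Also $P\le P'$ as soon as $d(P')-d(P)\ge N$. The *rotation* $[k,x]\mapsto[-k,N-x]$ reverses paths and exchanges $\alpha$ and $\beta$.

### 3.2. The stationary solution

**Lemma 3.1.** *In any block of $N^6$ consecutive levels, with probability at least $1/5$, all geodesics from the first level to the last have a common cell.*

This is proved in Section 6. Disjoint blocks are independent, so
$$T(P)=\lim_{d(Z)\to-\infty}\big(G(Z,P)-G(Z,0)\big)$$
exists almost surely. From now on $T$ denotes this solution of (3.2). Every solution started from given initial values eventually equals $T$ plus a constant. W.o.p. $T-G(Z,\cdot)$ is constant on the levels above $d(Z)+N^7$.

The increments of $T$ are stationary and ergodic under translation by $v$. The geodesic of $T$ into $P$ contains a cell $N$ levels below the lower of $P$ and $P'$, and this cell can be joined to $P'$. Hence $|T(P)-T(P')|$ is at most the total weight of the levels involved.

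Put $\tau_N=\mathbb E\,T(v)$. By the ergodic theorem, $\tau_N=1/J_N$. Moreover
$$\mathbb E\,G(P,P+mv)\le m\tau_N\le\mathbb E\,G(0,mv)+CN^2.\tag{3.3}$$
The second inequality follows by joining $0$ to the cell of level $N$ on the geodesic into $mv$.

**Lemma 3.2.** *Suppose that $\tau_N\to\tau$, and let $b_N\to\infty$ with $b_N\le N$. Take finitely many positions $x_i$, depending on $N$ and including $0$, such that in probability*
$$\max_{|k|\le2N}\big|T[k,x_i]-T[0,x_i]-k\tau\big|=o(b_N).$$
*Then the vectors $(R(x_i))_i$ and $(T[0,x_i]/\tau)_i$ can be coupled so that they differ by $o(b_N)$ in probability.*

*Proof.* Let $h_t(x)=\max\{k:T[k,x]\le t\}$. At time $t$ there are $h_t(0)-h_t(x)$ rods at positions at most $x$. Time averages can be computed both by the ergodic theorem for the Markov chain and by that for the translation. Comparing the two, the stationary configuration is obtained by biasing the weights with the density $T(Nv)/(N\tau_N)$ and choosing $t$ uniformly in $[0,T(Nv)]$.

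This density has mean $1$ and tends to $1$ in probability, hence in $L^1$. For such $t$ we have $|h_t(x_i)|\le N$, so the hypothesis gives $\tau h_t(x_i)=t-T[0,x_i]+o(b_N)$. ∎

### 3.3. Comparison of two solutions

We use the usual crossing argument (see for instance [7]).

**Lemma 3.3.** *Let $T_1,T_2$ solve (3.2) on two domains, with weights $\omega_1,\omega_2$. Suppose that a geodesic $\pi_1$ of $T_1$ into $P'$ and a geodesic $\pi_2$ of $T_2$ into $P$ start from the same cell $Z$, and that both lie in both domains. If $\omega_1\le\omega_2$ on $\pi_1\setminus\{Z\}$ and $\omega_2\le\omega_1$ on $\pi_2\setminus\{Z\}$, then*
$$T_1(P')-T_1(P)\le T_2(P')-T_2(P).$$

*Proof.* Add $T_1(P')-T_1(Z)\le T_2(P')-T_2(Z)$ and $T_2(P)-T_2(Z)\le T_1(P)-T_1(Z)$. ∎

We always take $P=(k,j-1)$ and $P'=(k-1,j)$, and we let $Z$ be the last common cell of the two geodesics. After $Z$, the path $\pi_2$ is then strictly to the left of $\pi_1$.

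If $\omega_1=\omega_2$ at $(k,j)$, the lemma and (3.2) give two inequalities. The horizontal increment of $T_1$ into $(k,j)$ is at most that of $T_2$, and its vertical increment is at least that of $T_2$. We then write $T_1\preceq T_2$. Where this holds, $T_2-T_1$ is nondecreasing along any sequence of right and down steps.

### 3.4. Estimates

Put $\tau(c)=1/J(c)=\frac1c+\frac\ell{1-c}$ and
$$\Lambda_c(k,j)=\frac kc+\frac j{1-c},\qquad g(k,j)=\inf_c\Lambda_c(k,j)=(\sqrt k+\sqrt j)^2.$$
Thus $\Lambda_c[k,x]=k\tau(c)+x/(1-c)$. For a displacement of $d$ levels that changes the position by $x$, direct computation gives
$$\frac{x^2}{Cd}\le\Lambda_\rho-g\le\frac{Cx^2}d,\qquad \Lambda_c-\Lambda_\rho=\kappa_1d+\kappa_2x.\tag{3.4}$$
For $c\ne\rho$, the constant $\kappa_1$ is positive and $\kappa_2$ has the sign of $c-\rho$.

In the statements below, $P\le P'$ are distinct cells, and $d$, $x$, $\Lambda_c$, $g$ are evaluated at $P'-P$. Let $\bar G$ be the passage time in $\mathbb Z^2$ with weights $\xi$. By Johansson's identity [14] and the bounds of Ledoux and Rider [18], for each $\varepsilon>0$ there is $C$ such that
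$$\mathbb P\big(|\bar G(P,P')-g|>y\,d^{1/3}\big)\le Ce^{-y/C}\qquad(y>0)\tag{3.5}$$
whenever both coordinates of $P'-P$ are at least $\varepsilon d$. The next four lemmas are proved in Section 7.

**Lemma 3.4.** *Let $0<c<1$. Consider either a quadrant with weights $\xi$, or a region $\{x\ge0,\ k\ge k_0\}$ with weights $\xi/c$ on $x=0$ and $\xi$ elsewhere. For suitable random initial values, (3.2) has a solution $T^c$ whose increments are independent exponentials of rate $1-c$ along each row, and of rate $c$ along each column. In particular, w.o.p.*
$$|T^c(P')-T^c(P)-\Lambda_c|\le CN^{0.01}\sqrt d.\tag{3.6}$$

We call the second region the *half-plane*, and we always place the initial values at distance $N^{30}$ from the origin.

**Lemma 3.5.** *For fixed $c$, the following hold w.o.p.*

1. *$\bar G(P,P')\le g+CN^{0.01}\sqrt d$.*
2. *If $\tau(c)\ge\tau(\min(\alpha,\rho))$, every path in $\mathbb S$ that avoids the right wall has weight at most $\Lambda_c+CN^{0.01}\sqrt d$. The same holds for $\beta$ and the left wall.*
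3. *If $\tau(c)\ge\tau(a)$, then $G(P,P')\le\Lambda_c+C(1+d/N)N^{0.51}$.*

**Lemma 3.6.** *The following hold w.o.p.*

1. *If $d\ge2N$, then $G(P,P')\ge\Lambda_\rho-C(dN^{-0.6}+x^2/d)$.*
2. *Fix $c\neq\rho$. If $P'-P$ is within bounded distance of a multiple of $(c^2,(1-c)^2)$, then $G(P,P')\ge\Lambda_c-CN^{0.01}d^{1/3}$. The same holds in the half-plane.*

The direction in part 2 increases the position if $c<\rho$, and decreases it if $c>\rho$.

**Lemma 3.7.** *Let $\alpha<\rho$ and $f_0(k)=T^\alpha(kv)-k\tau(\alpha)$, where $T^\alpha$ is the half-plane solution. W.o.p., for $k\le k'$, every path in $\mathbb S$ from $kv$ to $k'v$ that avoids the right wall has weight at most*
$$(k'-k)\tau(\alpha)+f_0(k')-f_0(k)+CN^{0.02}.$$
*Some path staying within $CN^{0.02}$ of the left wall attains this bound up to $CN^{0.02}$. If $\beta<\rho$, the rotation gives a process $f_1$ with the same properties for the right wall.*

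By (3.6), w.o.p. $|f_i(k')-f_i(k)|\le CN^{0.01}\sqrt{k'-k}$.

## 4. The phase diagram

In this section we prove Theorem 1.1.

### 4.1. The current

Lemma 3.5(3) with $c=a$, and (3.3) with $m=N^3$, give $\tau_N\le\tau(a)+o(1)$. For the converse use (3.3) with $m=N$, together with Lemma 3.6(1) if $a=\rho$, or Lemma 3.7 if $a<\rho$. This proves (1.1).

### 4.2. The density

Put $U=T-\Lambda_\rho$.

**Lemma 4.1.** *Let $\alpha,\beta\in[\rho,\infty]$. W.o.p., $U$ varies by at most $CN^{0.76}$ over any $N^{1.25}$ consecutive levels, and the position along a geodesic of $T$ varies by at most $CN^{0.98}$ over any $N^{1.2}$ levels.*

*Proof.* Let $P$ range over the given levels, and let $Z$ range over the level $\lceil N^{1.25}\rceil$ below the lowest of them. By Lemmas 3.5(3) and 3.6(1), $G(Z,P)=\Lambda_\rho(P-Z)+O(N^{0.76})$. Since $T(P)=\max_Z(T(Z)+G(Z,P))$, we get $U(P)=\max_ZU(Z)+O(N^{0.76})$.

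A piece of geodesic of length $d\le N^{1.2}$ therefore has weight at least $\Lambda_\rho-CN^{0.76}$. If it avoids the walls, Lemma 3.5(1) and (3.4) give $x^2\le CdN^{0.76}\le CN^{1.96}$. A piece along which the position varies by $y$ contains a piece that avoids the walls and has $|x|\ge y-C$. ∎

Together with Lemma 3.2, this proves the third case of (1.2).

Now let $a<\rho$, and call a wall *slow* if its rate is $a$. The other solution of $\tau(c)=\tau(a)$ is $a'=(1-a)/(1+(\ell-1)a)>\rho$. Put
$$p=\frac1{1-a}<p'=\frac1{1-a'},\qquad \psi(y)=\min(py,p'y),\qquad V[k,x]=T[k,x]-k\tau(a).$$
We make two observations.

First, *there is $C_1$ such that w.o.p. every geodesic of length $C_1N$ meets a slow wall.* By Lemma 3.5(1) or (2), a path of length $d=C_1N$ that avoids the slow walls has weight at most $d\tau(b)/(\ell+1)+CN$ for some $b\in(a,\rho]$. By Lemma 3.7, a path with the same ends that follows a slow wall achieves $d\tau(a)/(\ell+1)-CN$. Here $\tau(a)>\tau(b)$, and $C$ does not depend on $C_1$.

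Second, *over $O(N)$ rows of a slow wall, $V$ varies by $o(N)$ in probability.* Indeed, by Lemma 3.7 all its forward increments there are w.o.p. at least $-CN^{0.51}$. Its total increment has mean $o(N)$ by (1.1), so (3.1) applies.

Let $P$ be in a row $|k|\le2N$. Its geodesic meets a slow wall at a cell $Z$ at most $C_1N$ levels earlier. Lemma 3.5(3), with $c=a$ and $c=a'$, gives $V(P)\le V(Z)+\psi(x(P)-x(Z))+o(N)$. Lemma 3.6(2) gives the matching lower bound from each slow wall, with $c=a$ for the left wall and $c=a'$ for the right one. Hence, uniformly and in probability,
$$V[k,x]=\max_{w}\big(V[0,w]+\psi(x-w)\big)+o(N),\tag{4.1}$$
where $w\in\{0,N\}$ runs over the slow walls.

Thus $T[0,x]=px+o(N)$ if only the left wall is slow, and $T[0,x]=p'x+o(N)$ if only the right wall is slow. Since $J(a)p=r(a)$ and $J(a)p'=(1-a)/\ell$, Lemma 3.2 completes the proof of (1.2).

### 4.3. The coexistence line

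Let $\alpha=\beta=a<\rho$. By (4.1) and Lemma 3.2, it remains to show that $T[0,N]/N$ converges in law to the uniform distribution on $[p,p']$. Writing this limit as $p\Theta+p'(1-\Theta)$ then gives the stated profile. Fix $\theta>0$.

*The two walls give independent Brownian motions.* Let $T^a$ be the half-plane solution. For $-\theta N^2\le k\le0$, the ray from $kv$ in direction $(a^2,(1-a)^2)$ meets column $0$ near the cell $P_k=(\lfloor\lambda k\rfloor,0)$, where $\lambda=1-\ell a^2/(1-a)^2>0$. The increment of $T^a-\Lambda_a$ from $kv$ to $P_k$ has mean zero. By Lemma 3.6(2) and (3.1), it is $O(N^{0.68})$ in $L^1$.

Along column $0$, $T^a-\Lambda_a$ is a centred random walk. So the finite-dimensional distributions of $(f_0(\lfloor tN^2\rfloor)-f_0(0))/N$, $t\in[-\theta,0]$, converge to those of a nondegenerate Brownian motion. Tightness follows from $\mathbb E(f_0(k')-f_0(k))^4\le C(k'-k)^2$, which holds because this increment is a sum of two centred Gamma variables.

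The same applies to $f_1$. By Lemma 3.7, the increments of $f_0$ and $f_1$ are determined up to $o(N)$ by the weights in the two halves of the strip. The limits are therefore independent.

*Geodesics solve a switching problem.* Consider two functions $f_0,f_1$ on an interval. A *strategy* follows one of them at each time, collects its increments, and pays a cost $\kappa>0$ for each switch. Switches at the endpoints are allowed. Let $M_{ii'}(\kappa)$ be the best gain of a strategy that starts on $f_i$ and ends on $f_{i'}$.

Two consecutive switches can be removed with profit unless $f_1-f_0$ varies by at least $2\kappa$ between them. Hence $M_{ii'}$ is continuous in $(f_0,f_1,\kappa)$ at continuous functions.

Take $\kappa=(p'-p)/2$ and $k=-\theta N^2+O(N)$. For our two processes on $[k,0]$, we claim that w.o.p.
$$G([k,iN],[0,i'N])+k\tau(a)-\tfrac12(p+p')(i'-i)N$$
lies between $M_{ii'}(\kappa N+N^{0.6})-N^{0.6}$ and $M_{ii'}(\kappa N-N^{0.6})+N^{0.6}$.

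For the upper bound, cut the geodesic into crossings of the strip and sojourns, where a sojourn goes from one wall back to itself and avoids the other wall. Lemma 3.7 bounds the sojourns. A crossing has length $O(N)$ by the first observation of Section 4.2. It therefore contributes at most $-\kappa N+CN^{0.51}$ by Lemma 3.5(3), and meanwhile the $f_i$ vary by at most $CN^{0.51}$.

For the lower bound, note that the switches of an optimal strategy are at least $N^{1.5}$ rows apart. Realize each of them within $O(N)$ rows by Lemma 3.6(2), and realize the rest of the strategy by Lemma 3.7. This proves the claim.

*Conclusion.* The geodesics of $T$ into $[0,0]$ and $[0,N]$ meet a wall at cells $Z$ and $Z'$ in rows $-\theta N^2+O(N)$, and
$$G(Z,[0,N])-G(Z,0)\le T[0,N]\le G(Z',[0,N])-G(Z',0).$$
So, in the limit, $T[0,N]/N-(p+p')/2$ lies between the two numbers $y_i=M_{i1}(\kappa)-M_{i0}(\kappa)$, $i=0,1$, computed from the limiting Brownian motions on $[-\theta,0]$.

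As a function of the final time, $y_i$ is the process $f_1-f_0$ reflected in $[-\kappa,\kappa]$ and started at an endpoint. For piecewise linear functions this is the dynamic programming recursion, and the general case follows by continuity. As $\theta\to\infty$, the two reflected motions merge with probability tending to one, and their law tends to the uniform law. This completes the proof of Theorem 1.1. ∎

## 5. The maximal current phase

We now prove Theorem 1.2. The following form of slow decorrelation [9] reduces (1.4) to a statement about a single row.

**Lemma 5.1.** *Suppose that (1.3) holds, and let $x_N\in\{0,\dots,N\}$. Then $U$ varies by $o(\sqrt N)$ in probability over the cells $[k,x]\in\mathbb S$ with $|k|\le3N$ and $|x-x_N|\le N^{0.7}$.*

*Proof.* Let $P_\pm=[\pm5N,x_N]$. By Lemma 3.6(1), w.o.p. each of these cells $P$ satisfies
$$U(P_-)-CN^{0.4}\le U(P)\le U(P_+)+CN^{0.4}.$$
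By (1.3), $U(P_+)-U(P_-)$ has negative mean. Apply (3.1). ∎

By Lemmas 3.2 and 5.1, and since $r(\rho)=\rho/\sqrt\ell=\rho^2/(1-\rho)$, it suffices to prove (1.3) and the finite-dimensional convergence
$$\frac{U[0,\lfloor sN\rfloor]}{\sqrt N}\longrightarrow\frac{B_s+e_s}{\rho\sqrt{2\ell}}.\tag{5.1}$$

### 5.1. The case $\alpha=\beta=1$

*The coupling.* Draw cells as unit squares, each labelled by its upper right vertex. Draw a state $(u,z)$ as a staircase that spells $\bullet u\circ$, where $\bullet$ is a down step and $\circ$ a right step. The part $u$ starts at position $z+z_0$, for a constant $z_0$. Initially the left end is in row $0$.

A factor $\bullet\circ$ of the staircase borders a cell, which we call a *corner*. Every move of the floating chain *fills* a corner, turning $\bullet\circ$ into $\circ\bullet$. If the staircase then begins with $\circ$ or ends with $\bullet$, that step is erased, and a step $\bullet$ is added at the left end or a step $\circ$ at the right end. These erasures and additions neither create nor destroy corners. We may therefore run the chain by filling each cell $P$ exactly $\xi(P)$ time units after it becomes a corner.

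The two ends of the staircase move up and to the right, along two *tracks*. The filled cells are exactly those enclosed by the initial staircase, the current one and the tracks. On this domain the filling times $F(P)$ solve (3.2) with weights $\xi$, the maximum being $0$ at the initial corners.

Start the chain from the distribution of Theorem 2.2, and let $K(t)$ be the row of the left end at time $t$. Then $\mathbb EK(t)=tZ_{n-1}/Z_n$.

Choose $y_-=\pm N^{0.6}$ and $y_+=N\pm N^{0.6}$, with independent signs, and put $n=\lfloor(y_+-y_-)/\sqrt\ell\rfloor$. By Theorem 2.2 and Lemma 2.1, a stationary state w.o.p. satisfies
$$\max_i|S_i-\rho i|\le N^{0.51},\qquad |z-(\ell-1)m(u)/2|\le N^{0.51},$$
and has no run of $N^{0.01}$ equal letters. The total jump rate is at most $n+1$, so the stationary flow into the exceptional states is at most $n+1$ times their probability. Hence w.o.p. these properties hold at all times up to $N^{10}$.

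Over the first $i$ letters of $u$, the position increases by $i+(\ell-1)S_i=i\sqrt\ell+O(N^{0.51})$, and
$$\Lambda_\rho\ \text{ decreases by }\ (S_i-\rho i)/\chi.\tag{5.2}$$
For a suitable $z_0$, the tracks therefore stay within $CN^{0.51}$ of the positions $y_-$ and $y_+$. Also $\Lambda_\rho=K(t)\tau(\rho)+O(N^{0.6})$ on the whole staircase at time $t$.

*Proof of (1.3).* Run a stationary $\ell$-TASEP with the same variables $\xi$, and let $t=N^3$.

First put both tracks inside $\mathbb S$, and number the rods so that the $\ell$-TASEP starts $CN$ rows behind the staircase. Every geodesic of $F$ is then available to the $\ell$-TASEP, which thus performs each move $P$ no earlier than $F(P)$. Applying this to a corner at time $t$, we see that at most $K(t)+CN$ rods have left by time $t$.

Next put both tracks outside $\mathbb S$, and start the $\ell$-TASEP $CN$ rows ahead. All its paths into rows below $K(t)-CN$ consist of cells filled by time $t$. So at least $K(t)-CN$ rods have left.

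Taking expectations, $J_N$ lies up to $O(N^{-2})$ between two values of $Z_{n-1}/Z_n$, both with $n\sim N/\sqrt\ell$. Lemma 2.1 gives (1.3). ∎

*Proof of (5.1).* Take $y_-=N^{0.6}$ and $y_+=N+N^{0.6}$, so that both tracks are shifted to the right.

*Step 1.* W.o.p. $T\preceq F$ at every cell $(k,j)$ filled by time $N^{10}$ whose level exceeds $N^8$ and whose position lies in $[\frac32N^{0.6},N-\frac32N^{0.6}]$.

Let $Z$ be a cell of the left wall at level about $N^2$. Above level $N^8-1$, we may replace $T$ by $G(Z,\cdot)$. The geodesic from $Z$ to $(k-1,j)$ starts to the left of the geodesic of $F$ into $(k,j-1)$ and ends to its right, so they meet. After their last meeting, both lie between the left track and the right wall, hence in both domains. Lemma 3.3 applies.

*Step 2.* Let $h=N^{0.9}$. W.o.p., uniformly in $t\le3N^9$,
$$K(t+h)-K(t)=\rho^2h\,(1+o(1)).\tag{5.3}$$

For the lower bound, take a corner at time $t+h$. The first cell of its geodesic that is filled after time $t$ was a corner at time $t$. The path between these two corners has weight at least $h-N^{0.01}$. By Lemma 3.5(1), $\Lambda_\rho$ increases along it by at least $h(1-o(1))$.

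For the upper bound, let $P$ be the first cell at position $\lfloor N/2\rfloor$ that lies ahead of the staircase at time $t$. Put $P'=P+\lceil\rho^2h+\sqrt N\rceil v$. If $P'$ were filled by time $t+h$, the whole rectangle from $P$ to $P'$ would be filled during $(t,t+h]$. This would force $\bar G(P,P')\le h$, which (3.5) excludes.

*Step 3.* Let $t$ be independent and uniform in $[N^9,2N^9]$, and put $k_*=N\lfloor K(t)/N\rfloor$. By (5.3), $K$ spends a time $N\tau(\rho)(1+o(1))$ in each block of $N$ rows. So, given the weights and the floating chain, the law of $k_*/N$ is within $o(1)$ in total variation of the uniform law on the integers of $[\rho^2N^8,2\rho^2N^8]$. The weights seen from row $k_*$ therefore have their original law, up to $o(1)$ in total variation.

Fix $0=s_0<s_1<\dots<s_q=1$ and $x_i=\lfloor s_iN\rfloor$. Let $P_i$ be the corner at time $t$ whose position is closest to $x_i$, among those with position in $[2N^{0.6},N-2N^{0.6}]$. Each $F(P_i)$ lies in $[t,t+N^{0.01}]$. By (5.3), the cells between consecutive $P_i$ are filled before time $3N^9$. Step 1 thus gives $T(P_i)-T(P_{i-1})\le N^{0.01}$. By Lemma 5.1, applied around row $k_*$,
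$$U[k_*,x_i]-U[k_*,x_{i-1}]\le-\Lambda_\rho(P_i-P_{i-1})+o(\sqrt N)\qquad(1\le i\le q)$$
in probability.

The word at time $t$ has law $\nu_n$, and $P_i$ is adjacent to its letter number $s_in+o(n)$. By (5.2) and Lemma 2.1, the right sides divided by $\sqrt N$ converge jointly to the increments of
$$\frac{B+e}{\sqrt{2\chi\sqrt\ell}}=\frac{B+e}{\rho\sqrt{2\ell}}.$$

Now shift both tracks to the left and take $Z$ on the right wall. This gives $F\preceq T$, and hence the opposite inequalities with the same limit. The joint distribution function of the increments of $U[0,\cdot]/\sqrt N$ is squeezed, and (5.1) follows. ∎

### 5.2. Arbitrary $\alpha$ and $\beta$

Let $\gamma=\min(\alpha,\beta,1)>\rho$. Using the same variables $\xi$, let $T^-$, $T^+$ and $T^*$ be the stationary solutions for the pairs of rates $(\gamma,\infty)$, $(\infty,\gamma)$ and $(1,1)$.

Increasing the weights on the left wall, or decreasing those on the right wall, makes a solution smaller for $\preceq$. To see this, apply Lemma 3.3 to geodesics from a common remote cell. After their last meeting, the left one avoids the right wall and the right one avoids the left wall. At cells with a single predecessor, the increment is the weight itself. Thus
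$$T^-\preceq T\preceq T^+,\qquad T^-\preceq T^*\preceq T^+.\tag{5.4}$$

We show that the two extremes differ by a single queue. For a nondecreasing vector $s$ of arrival times, let $\mathsf Q_cs$ be the vector of departure times from an initially empty queue:
$$(\mathsf Q_cs)_i=\max\big(s_i,(\mathsf Q_cs)_{i-1}\big)+\sigma_i,$$
where the service times $\sigma_i$ are independent exponentials of rate $c$. Weber's interchange theorem [28] states that $\mathsf Q_c\mathsf Q_{c'}s$ and $\mathsf Q_{c'}\mathsf Q_cs$ have the same law for every $s$.

**Lemma 5.2.** *Let $s^\pm$ list the values of $T^\pm$ on the cells of column $0$ with $0<x<N$, from bottom to top. Modulo additive constants, $\mathsf Q_\gamma s^+$ has the law of $s^-$.*

This trades a wall for an extra column. For a single diagonal wall, an identity of that kind is due to Baik and Rains [1].

*Proof.* Let $\sigma$ denote a fresh exponential variable of rate $c$, equal to $0$ if $c=\infty$. Define two random operations.

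- $\mathsf A_c$ appends the entry $s_{\rm last}+\sigma$.
- $\mathsf D_c$ deletes $s_1$ and replaces each other entry $s_i$ by $\max(s_i,s_1+\sigma)$.

By (3.2), the vector of column $j+1$ is obtained from that of column $j$ in three steps. Apply $\mathsf A_\alpha$ if $\ell$ divides $j$, then $\mathsf D_\beta$ if $\ell$ divides $j+1-N$, and finally $\mathsf Q_1$. We have the identities in law
$$\mathsf Q_\gamma\mathsf A_\infty=\mathsf A_\gamma\mathsf Q_\gamma,\qquad
\mathsf Q_\gamma\mathsf D_\gamma=\mathsf D_\infty\mathsf Q_\gamma,\qquad
\mathsf Q_\gamma\mathsf Q_1=\mathsf Q_1\mathsf Q_\gamma.$$
The first holds because a customer who arrives together with the previous one leaves one service time later. In the second, the variable $\sigma$ of $\mathsf D_\gamma$ plays the role of the first service time. The third is Weber's theorem.

So $\mathsf Q_\gamma$ carries the column evolution for $(\infty,\gamma)$ to that for $(\gamma,\infty)$. Modulo constants, the law of $\mathsf Q_\gamma s^+$ is therefore invariant under $\ell$ steps of the latter. By Section 3.2, the only such law is that of $s^-$. ∎

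**Lemma 5.3.** *Let $D=T^+-T^-$. Then $\mathbb E\,D[k,x]$ does not depend on $k$, is nondecreasing in $x$, and varies by at most $CN^{0.1}$ on $\{0,\dots,N\}$.*

*Proof.* By (3.3) and the rotation, $\mathbb E\,T^+(v)=\mathbb E\,T^-(v)$. This gives the first assertion, and (5.4) gives the second.

Let $W_i=(\mathsf Q_\gamma s^+)_i-s^+_i\ge0$. By Lemma 5.2, the mean of $D$ increases by $\mathbb E(W_{\rm last}-W_1)$ from the top cell to the bottom cell of that column. These cells are within $\ell$ of the walls. Each horizontal increment of $T^\pm$ has bounded mean, since $[k,x+1]\le[k+1,x]$. It is thus enough to show that $\mathbb EW_{\rm last}\le CN^{0.1}$.

Fix $c\in(\rho,\gamma)$, and let $T^c$ be the quadrant solution of Lemma 3.4. By (3.4), (3.6) and Lemma 3.5(1), w.o.p. a geodesic of $T^c$ followed backward for $d$ levels moves to the right by at least $d/C-CN^{0.02}$.

Take a cell $(k,j)$ with position in $[N^{0.1},2N^{0.1}]$. The geodesic of $T^c$ into $(k,j-1)$ avoids the left wall, and $N$ levels earlier its position is at least $N/C$. Over these levels, the geodesic of $T^-$ into $(k-1,j)$ stays at positions below $CN^{0.98}$, by Lemma 4.1. So the two meet, and after their last meeting both avoid the walls. Lemma 3.3 gives $T^-\preceq T^c$ at $(k,j)$.

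Let $b\sim N^{0.1}/\ell$ be the number of such cells in column $0$. W.o.p. the corresponding increments of $s^-$ sum to at least $b/c-o(b)$. The same then holds for $\mathsf Q_\gamma s^+$, whereas the corresponding service times sum to $b/\gamma+o(b)$. Since $c<\gamma$, one of these $b$ customers finds the queue empty. Hence $W_{\rm last}$ is w.o.p. at most the total service time of the last $2N^{0.1}$ customers. ∎

*End of the proof of Theorem 1.2.* Put $\Delta=T-T^*$. By (5.4), along a right or down step the increment of $\Delta$ is at most that of $D$ in absolute value. By Lemma 5.3, the oscillation of $\Delta$ on any fixed row or level has mean at most $CN^{0.1}$. Applied to row $0$, this transfers (5.1) from $T^*$ to $T$.

Now let $P=[0,\lfloor N/2\rfloor]$ and $m=\lfloor N^{1.2}/(\ell+1)\rfloor$. By Lemma 4.1, w.o.p. the geodesics of $T$ and $T^*$ into $P+mv$ avoid the walls down to the level of $P$. Let $Z$ and $Z^*$ be their cells on that level. The two sets of weights agree on these paths, so
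$$\Delta(Z^*)\le\Delta(P+mv)\le\Delta(Z).$$
Hence $|\mathbb E(\Delta(P+mv)-\Delta(P))|\le CN^{0.1}$. This means that $\tau_N$ differs from its value for $\alpha=\beta=1$ by $O(N^{-1.1})$, and (1.3) follows. ∎

## 6. Coalescence

In this section we prove Lemma 3.1. Let $\Gamma$ be the largest weight of a path across the block, counting its first cell. Let $y$ be the median of this continuous variable. Comparing with a fixed path gives $y\ge N^6/2$.

The block has at most $N^7$ cells. Multiplying all weights by $1+\eta$ therefore changes their law by $O(\eta N^{3.5})$ in total variation, by Pinsker's inequality. This way of bounding fluctuations from below is that of [8]. Taking $\eta=CN^{-4}$ gives
$$\mathbb P(\Gamma\ge y-3N^2)\le\tfrac12+o(1).$$
By the van den Berg–Kesten inequality [4], the probability that two disjoint paths across the block both have weight at least $y-3N^2$ is at most the square of this, that is $\frac14+o(1)$.

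Any two cells on the extreme levels can be joined to the optimal path within $N$ levels. So w.o.p. every geodesic across the block has weight at least $\Gamma-3N^2$. Hence, with probability at least $\frac12-\frac14-o(1)$, the geodesic between the two leftmost cells meets the geodesic between the two rightmost cells. By uniqueness, every other geodesic lies between these two and passes through their common cell. ∎

## 7. Proofs of the estimates

*Proof of Lemma 2.1.* Take two independent Bernoulli words of density $\rho$. A given pair with $m$ letters $\circ$ in each word has probability $\rho^{2n}\ell^m$. So $\nu_n$ is the law of the first word, conditioned on the second being a second row for it, and this event has probability $p_n=\rho^{2n}Z_n$.

The difference $S(u)-S(u')$ is a lazy walk that takes each step $\pm1$ with probability $\chi$. By the reflection principle,
$$p_n=\frac2\pi\int_0^\pi\big(1-2\chi(1-\cos\phi)\big)^n\sin^2\phi\,d\phi.$$
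Laplace's method, applied to $p_n$ and to $p_{n-1}-p_n$, gives $p_n\sim Cn^{-3/2}$ and $(p_{n-1}-p_n)/p_n\sim3/(2n)$. This proves the first two assertions.

For the third, write $S(u)$ as half the sum plus half the difference of the two rows, as in [12, §8]. Given the sum process, let $L$ be the number of columns with different letters. The conditioning event then has probability $2^{-L}\binom L{L/2}/(L/2+1)\sim CL^{-3/2}$ for even $L$, and $0$ for odd $L$. Since $L/n$ is exponentially concentrated at $2\chi$, the conditioned sum process is within $o(1)$ in total variation of a random walk conditioned only on $L$ being even.

This parity condition changes the law of the first $n-\lfloor n^{1/4}\rfloor$ steps by $o(1)$. So the centred and rescaled sum converges to $\sqrt{2\chi}\,B$. Given the sum, the nonzero steps of the difference form a uniform Dyck path of length $L$, and they occur at asymptotically constant rate. By Kaigh's theorem [15], the rescaled difference converges to an independent $\sqrt{2\chi}\,e$. ∎

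*Proof of Lemma 3.4.* Let $I,H,\xi$ be independent exponentials of rates $c$, $1-c$, $1$. Then $\xi+(I-H)^+$ and $\xi+(H-I)^+$ are independent and distributed as $I$ and $H$ [2, §4]. So if the increments along a staircase of cells are independent with the stated rates, this remains true when the staircase is moved across one cell by (3.2). Starting with such increments on the axes gives the quadrant solution, as in [2].

In the half-plane, start with such increments on row $k_0$. Suppose that the property holds for the staircase that runs from $kv$ along row $k$ and then down column $j$, where $j\ge\ell(k+1)$. Remove its first $\ell$ edges and add the vertical edge below $(k+1)v$. The increment on this edge is the wall weight, an independent exponential of rate $c$. Moving across the cells of row $k+1$ completes the induction.

Finally, $T^c(P')-T^c(P)$ is a sum along a row plus a sum along a column. So (3.6) follows from Bernstein's inequality. ∎

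*Proof of Lemma 3.5.* A path has weight at most the increment of any solution of (3.2) between its ends.

For part 1, with $P'-P=(k,j)$, take the quadrant solution with $c=\sqrt k/(\sqrt k+\sqrt j)$. Then $\Lambda_c=g$, and the row sum and the column sum both have standard deviation $\sqrt k+\sqrt j$, so Bernstein's inequality applies uniformly. If $kj=0$, there is a single path and the claim is immediate.

For part 2, cut the path at its first and last visits to the left wall. Part 1 bounds the two outer pieces, up to one wall weight. The middle piece has displacement $mv$ for some $m$. The half-plane solution with parameter $\min(\alpha,\rho)$ bounds its weight by $m\tau(\min(\alpha,\rho))\le\Lambda_c(mv)$, up to the error in (3.6). The statement for $\beta$ follows by rotation.

For part 3, cut the path into $O(1+d/N)$ pieces of length less than $N/\ell$. Each of them avoids one of the walls. ∎

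*Proof of Lemma 3.6.* For part 1, cutting the segment from $P$ to $P'$ into pieces reduces us to $2N\le d\le4N$. Let $\bar x(i)$ be the position of this segment after $i$ levels, and put
$$w(i)=\min(i,d-i)^{0.7},\qquad y(i)=\bar x(i)+w(i)\big(1-2\bar x(i)/N\big).$$
Then $w(i)\le y(i)\le N-w(i)$. Consider the values $i=2^q\lceil N^{0.4}\rceil\le d/4$ and their mirror images $d-i$. For each of them, choose a cell $i$ levels above $P$ with position within $\ell+1$ of $y(i)$. Join $P$ and $P'$ arbitrarily to the first and last of these cells. This loses at most $CN^{0.4}$ relative to $\Lambda_\rho$.

Two consecutive cells, $L\ge N^{0.4}$ levels apart, differ in position by $Lx/d+O(L^{0.7})$, which is at most $0.6L$ in absolute value. By (3.4) and (3.5), their passage time in $\mathbb Z^2$ is w.o.p. at least
$$g-N^{0.01}L^{1/3}\ge\Lambda_\rho-C(Lx^2/d^2+L^{0.4}),$$
where $g$ and $\Lambda_\rho$ are evaluated on their chord. Here we used $N^{0.01}L^{1/3}=o(L^{0.4})$. These losses sum to at most $C(x^2/d+N^{0.4})$.

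It remains to check that each of these free geodesics avoids the walls. Choose $c$ with $\Lambda_c=g$ on the chord. A wall cell deviates from the chord by some $\delta\ge L^{0.7}/C$. A path through it splits into two pieces, and a piece of length $L'$ satisfies $\Lambda_c-g\ge\delta^2/(CL')$. Apply (3.5) to this piece if $\delta\le L'/10$, and Lemma 3.5(1) otherwise. In both cases its weight is at most $\Lambda_c-L^{0.4}/C$. Such a path is therefore not the geodesic.

For part 2, the segment is transversal to the walls. Apart from bounded end pieces, cut it into pieces whose lengths are a small fixed multiple of their distance to the nearest wall, or shorter at an end. The rectangles that they span avoid the walls, and their lengths are bounded by two geometric sequences. Summing (3.5) over the pieces gives the claim. ∎

*Proof of Lemma 3.7.* The upper bound holds because $T^\alpha$ solves (3.2) with the same weights away from the right wall.

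Follow a geodesic of $T^\alpha$ backward from a wall cell, and suppose that it stays off the wall for $d$ steps. This piece has weight at least $\Lambda_\alpha-CN^{0.01}\sqrt d$ by (3.6), and at most $\Lambda_\rho+CN^{0.01}\sqrt d$ by Lemma 3.5(1). In (3.4) we have $x<0$ and $\kappa_2<0$, so $d\le CN^{0.02}$.

The geodesic into $k'v$ thus stays within $CN^{0.02}$ of the wall, and it contains a cell $k''v$ with $0\le k''-k\le CN^{0.02}$. Join $kv$ to $k''v$ arbitrarily. The resulting path has weight at least $T^\alpha(k'v)-T^\alpha(k''v)$, and $T^\alpha(k''v)-T^\alpha(kv)\le CN^{0.02}$ by (3.6). ∎

## 8. Conclusions

The mean-field phase diagram of the open $\ell$-TASEP is exact. In the maximal current phase, letting the boundaries float by about $\sqrt N$ sites makes the model solvable, without changing the $1/N$ term of the current or the limiting fluctuations. The length of the rods enters (1.3) and (1.4) only through scale factors, as universality suggests (compare [16] for finite-size corrections to growth rates).

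Our method gives no formula for the stationary distribution at finite $N$. It also leaves open the fluctuations when $\min(\alpha,\beta)=\rho$, where the queue of Lemma 5.2 becomes critical, and the model with site-dependent hopping rates used in applications [13].
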